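# Super-regular breathers of every order in vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which multi-breather solutions of the $n$-component nonlinear Schrödinger equation can be super-regular (SR), that is, uniformly close to the plane wave at some instant. Each breather defines an arrow between two eigenvalues. We prove that the arrows of an SR solution must form closed cycles. Apart from finitely many exceptional arrows, this condition is also sufficient, for any signs of the nonlinearity. The known SR breathers are cycles of length two. Cycles of length three exist in an explicit open set of focusing Manakov backgrounds, where SR breathers of every order $N\ge2$ occur. We also prove, in the uniform norm, that weak localised superpositions of unstable modes can be approximated by exact SR solutions, as Zakharov and Gelash conjectured for the scalar equation.

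***Introduction.*—** A weak localised disturbance of an unstable plane wave can split into breathers of large amplitude. Zakharov and Gelash found exact solutions of the scalar nonlinear Schrödinger equation (NLSE) that behave in this way and called them super-regular [1,2]. These solutions consist of pairs of quasi-Akhmediev breathers (quasi-ABs) that almost annihilate on collision. They have been observed in optics and on water [3]. Their modulation instability (MI) growth rate is proportional to the difference of the two group velocities, $\mathcal G=\gamma\Delta V_g$ [4].

In vector fields there are more eigenvalues to choose from. Gelash and Raskovalov studied collisions, resonant fusion and SR pairs for the Manakov system with equal background wavenumbers [5]. Liu, Chen and Akhmediev treated unequal wavenumbers and obtained vector SR breathers, made of two or four quasi-ABs, in the defocusing and focusing regimes [6]. They selected the pairs through the relation $\mathcal G=\gamma\Delta V_g$ and compared the solutions with simulations. The same criterion has since been applied to the Sasa–Satsuma equation [7]. Approximate vector breathers generated by slowly varying modulations were constructed in Ref. [8].

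These works leave three questions open. Which sets of vector breathers really annihilate? Must breathers annihilate in pairs? Can an arbitrary weak unstable modulation be approximated by SR solutions, as conjectured at the end of Ref. [1]? Theorems 1–3 address these questions in turn. All results are analytical, and the longer proofs are in the Supplemental Material (SM) below.

***Breather solutions of the vector NLSE.*—** Consider

$$
i\psi^{(j)}_t+\tfrac12\psi^{(j)}_{xx}+\Big(\sum_{l=1}^n\sigma_l|\psi^{(l)}|^2\Big)\psi^{(j)}=0,\qquad \sigma_l=\pm1,\quad j=1,\dots,n. \tag{1}
$$

The background is $\psi_0^{(j)}=a_j\exp\{i\beta_jx+i(\sum_l\sigma_la_l^2-\beta_j^2/2)t\}$, with $a_j>0$ and distinct real $\beta_j$. An eigenvalue $\chi$ determines a spectral parameter and a phase,

$$
\lambda(\chi)=\chi-\sum_j\frac{\sigma_ja_j^2}{\chi+\beta_j},\qquad \theta(\chi)=\chi x+\tfrac12\chi^2t .
$$

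As in Ref. [6], breather number $k$ is specified by a constant $c_k\ne0$ and two eigenvalues

$$
\chi_k,\qquad \tilde\chi_k=\chi_k+\omega_k+2i\gamma_k,\qquad \lambda(\tilde\chi_k)=\lambda(\chi_k),\qquad \gamma_k>0 .
$$

We take the $2N$ eigenvalues to be distinct and in the upper half-plane. A pair $(\chi,\tilde\chi)$ in the lower half-plane gives the same breather as $(\tilde\chi^*,\chi^*)$ (SM A).

Set $h(\chi_k)=e^{i\theta(\chi_k)}$, $h(\tilde\chi_k)=c_ke^{i\theta(\tilde\chi_k)}$ and $f_k=h(\chi_k)+h(\tilde\chi_k)$. Define

$$
G_{kl}=\sum_{z\in\{\chi_k,\tilde\chi_k\}}\ \sum_{w\in\{\chi_l,\tilde\chi_l\}}\frac{i\,h(z)^*h(w)}{w-z^*}=\int_x^\infty f_k^*f_l\,dx' .
$$

Let $G^{(j)}$ be the same sum with the extra factor $(z^*+\beta_j)/(w+\beta_j)$. The $N$-fold Darboux transformation [9,10] gives the $N$-breather solution and its excess intensity $I$:

$$
\frac{\psi^{(j)}}{\psi^{(j)}_0}=\frac{\det G^{(j)}}{\det G}\prod_k\frac{\chi_k+\beta_j}{\chi_k^*+\beta_j},\qquad
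I\equiv\sum_j\sigma_j\big(|\psi^{(j)}|^2-a_j^2\big)=\partial_x^2\ln\det G. \tag{2}
$$

Since $G$ is a Gram matrix, the solution is regular for all signs $\sigma_j$. We write $e_k=e^{i\theta(\tilde\chi_k)-i\theta(\chi_k)}$. The group velocity $V_k$ is defined by $|e_k|=e^{-2\gamma_k(x-V_kt)}$.

***Eigenvalue analysis of the vector SR breathers.*—** Consider a family of solutions (2) with $\chi_k\to z_k$ and $\tilde\chi_k\to\tilde z_k$, all limits lying in the open upper half-plane. We call the family SR if $\psi^{(j)}/\psi_0^{(j)}\to1$ uniformly in $x$ at $t=0$.

Draw an arrow $z_k\to\tilde z_k$ for each breather; repeated arrows are allowed. The resulting graph is *balanced* if each vertex has as many incoming as outgoing arrows. Equivalently, it is a union of directed cycles.

An arrow $z\to\tilde z$ is *simple* if $\lambda(z)=\lambda(\tilde z)$, the frequency $\omega=\tilde z-z$ is real and nonzero, and $\lambda'(z)$, $\lambda'(\tilde z)$ are nonzero and different. The last condition fails for only finitely many arrows (SM D). The first two conditions form the dispersion relation of MI [10,11]. With $\eta=\operatorname{Im}z$, the corresponding solution of the linearised equations is

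$$
U^{(j)}[A]=\frac{A\,e^{i\theta(\tilde z)-i\theta(z)}}{\tilde z+\beta_j}-\frac{\big(A\,e^{i\theta(\tilde z)-i\theta(z)}\big)^*}{z^*+\beta_j}. \tag{3}
$$

Its amplitude varies as $e^{-\omega\eta t}$.

**Theorem 1 (cycle rule).**

(a) *If $\sup_x|I(0,x)|\to0$ along the family, for any choice of the constants $c_k$, then the graph is balanced. In particular, every SR family has a balanced graph.*

(b) *Conversely, take a balanced graph of $N$ simple arrows, and numbers $g_k>0$ outside a finite union of hyperplanes. For small $\varepsilon>0$ there are solutions (2) with this graph, with $\omega_k=\tilde z_k-z_k$ and $\gamma_k=\varepsilon g_k$, such that for every $t_0$*

$$
\sup_{x\in\mathbb R,\ |t|\le t_0}\big|\psi^{(j)}-\psi_0^{(j)}\big|=O(\varepsilon).
$$

In part (a), $\operatorname{Im}\tilde z_k\ge\operatorname{Im}z_k$ for every $k$, and balance forces equality. Thus the constituents must have $\gamma_k\to0$; this is not an assumption.

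For one cycle with distinct vertices $z_1\to z_2\to\dots\to z_m\to z_1$, the initial modulation is explicit. Put $\Gamma=\sum\gamma_k$ and $\delta_k=\tilde\chi_k-\chi_{k+1}=O(\varepsilon)$, with indices taken modulo $m$. Choose real phases with $\sum\phi_k=\pi$. For suitable $c_k$ (SM C), uniformly in $x$ at $t=0$,

$$
\begin{aligned}
\frac{\psi^{(j)}}{\psi_0^{(j)}}&=1+\sum_{k=1}^m\sum_{l=k}^{k+m-1}\Big[\frac{A_{kl}}{z_{l+1}+\beta_j}-\frac{A_{kl}^*}{z_k^*+\beta_j}\Big]+O(\varepsilon^2),\\
A_{kl}&=\frac{\delta_l}{1+e^{-2\Gamma x}}\exp\sum_{r=k}^l\big(i\phi_r+i\omega_rx-2\gamma_rx\big).
\end{aligned}\tag{4}
$$

Each proper arc of the cycle contributes a localised packet of the mode (3) for the arrow $z_k\to z_{l+1}$. The complete arcs contribute a phase step of order $\varepsilon$. For a pair with $\gamma_1=\gamma_2=\gamma$, the envelope is $\operatorname{sech}2\gamma x$.

The link with MI extends to all cycles. We have $2\gamma_kV_k=-\tfrac12\operatorname{Im}(\tilde\chi_k^2-\chi_k^2)$, and the frequencies around a cycle sum to zero. Hence

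$$
\mathcal G_k\equiv|\omega_k|\eta=2\gamma_k|V_k|+O(\varepsilon),\qquad \sum_{k\in\text{cycle}}\gamma_kV_k=O(\varepsilon). \tag{5}
$$

For a pair of equal widths, this is the relation $\mathcal G=\gamma\Delta V_g$ of Refs. [4,6].

If the $V_k$ are distinct, the solution separates into $N$ single breathers as $t\to\pm\infty$ (SM A). By Theorem 1(a) with $N=1$, the amplitude of each stays bounded away from zero as $\varepsilon\to0$.

The number of components limits the length of a cycle.

**Proposition.** *A cycle with distinct vertices has at most $\max(n_++1,n_-)$ arrows, where $n_\pm$ counts the components with $\sigma_j=\pm1$. For suitable backgrounds, cycles of simple arrows reach length $n+1$ in the focusing case and length $n$ in the defocusing case ($n\geq2$).*

***Vector SR breathers in the defocusing regime.*—** For the defocusing Manakov system, the Proposition allows only cycles of length two. We leave aside loops $z\to z$, which lie at zeros of $\lambda'$ and correspond to the rogue-wave limit. Every SR family then consists of pairs of opposite arrows, and $N$ is even.

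To compare with Ref. [6], take $a_1=a_2=a$, $\beta_1=-\beta_2=\beta>0$ and $\sigma_1=\sigma_2=\sigma$. At $\gamma=0$, the equation $\lambda(\chi+\omega)=\lambda(\chi)$ has the roots

$$
\chi^{(1,2)}=\pm(\mu-\sqrt\nu)^{1/2}-\tfrac\omega2,\qquad \chi^{(3,4)}=\pm(\mu+\sqrt\nu)^{1/2}-\tfrac\omega2,
$$

where $\mu=\omega^2/4+\beta^2-\sigma a^2$ and $\nu=\omega^2\beta^2-4\sigma a^2\beta^2+a^4$.

A root $\chi$ in the upper half-plane gives the arrow $\chi\to\chi+\omega$, and the root $\chi^*$ gives the opposite arrow. Therefore, for simple arrows, two quasi-ABs with the same $\omega$ can form an SR breather *if and only if their limiting roots are complex conjugates*. For $\sigma=-1$ and $\mu<\sqrt\nu$, this proves that the pair $(\chi^{(1)};\chi^{(2)})$ of Ref. [6] is SR.

With three defocusing components, the Proposition already gives SR triplets.

***Vector SR breathers in the focusing regime.*—** Let $\sigma=1$. For $\nu<0$, the conjugate pairs are $(\chi^{(1)};\chi^{(3)})$ and $(\chi^{(2)};\chi^{(4)})$, in agreement with Ref. [6]. The pair $(\chi^{(1)};\chi^{(2)})$ also satisfies $\gamma\Delta V_g\to\mathcal G$, but it is never SR. The growth-rate relation alone is thus not sufficient.

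For $\beta<a/2$ and $0<\omega<2\beta$, we have $\nu>0$, $\mu<0$ and

$$
\mu^2-\nu=(\beta^2-\omega^2/4)(\beta^2-\omega^2/4+2a^2)>0 .
$$

Both numbers $\mu\pm\sqrt\nu$ are then negative. The roots $\chi^{(3,4)}$, which Ref. [6] sets aside when $\nu\ge0$, therefore give a second SR pair with a smaller growth rate.

The focusing regime also allows annihilation without pairing.

**Theorem 2 (SR triplets).** *Let $n=2$, $\beta_1=-\beta_2=\beta>0$, $s_j=\sigma_ja_j^2$ and $s=(s_1+s_2)/2$. A cycle of three distinct vertices exists if and only if*

$$
s>\beta^2,\qquad 4(4\beta^2-s)^3>27\beta^2(s_1-s_2)^2. \tag{6}
$$

*These conditions force $\sigma_1=\sigma_2=1$. The vertices are $r+i\eta$, where $\eta=\sqrt{s-\beta^2}$ and $r$ runs over the roots of*

$$
Q(r)=r^3-(4\beta^2-s)r+\beta(s_1-s_2).
$$

*All arrows between them are simple. Hence SR breathers of every order $N\ge2$ exist when (6) holds. Otherwise every SR family without loops has even order.*

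*Proof.* The vertices of a cycle share one value $\lambda_0$ of $\lambda$ and one imaginary part $\eta>0$. A three-cycle therefore exists exactly when

$$
(\chi^2-\beta^2)(\lambda(\chi)-\lambda_0)=\chi^3-\lambda_0\chi^2-(\beta^2+2s)\chi+\lambda_0\beta^2+\beta(s_1-s_2)
$$

equals $Q(\chi-i\eta)$ for a real cubic $Q=r^3+k_2r^2+k_1r+k_0$ with distinct real roots. We compare coefficients:

- The coefficient of $\chi$ gives $k_2=0$ and $k_1=3\eta^2-\beta^2-2s$.
- The coefficient of $\chi^2$ gives $\lambda_0=3i\eta$.
- The constant term gives $k_1=\eta^2-3\beta^2$ and $k_0=\beta(s_1-s_2)$.

Thus $\eta^2=s-\beta^2$ and $Q$ is as stated. Positivity of $\eta^2$ and of the discriminant of $Q$ is (6). Moreover, (6) gives $27\beta^2(s_1-s_2)^2<108\beta^6<108\beta^2s^2$. Hence $|s_1-s_2|<2s$, and $s_1,s_2>0$.

At a vertex, $\lambda'=Q'(r)/(r^2-s+2i\eta r)\ne0$. For two different roots $r,\hat r$, we have $Q'(r)=(r-\hat r)(2r+\hat r)$ and $r^2+r\hat r+\hat r^2=4\beta^2-s$. If the two values of $\lambda'$ were equal, the imaginary and real parts of this equality would give

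$$
r^2+4r\hat r+\hat r^2=0,\qquad (r+\hat r)(\beta^2-s)=0 .
$$

These force $r=\hat r=0$, a contradiction. So all arrows are simple.

Every $N\ge2$ is a sum of twos and threes, so Theorem 1(b) applies. If (6) fails, a balanced graph without loops splits into two-cycles. ∎

For equal amplitudes, (6) reduces to

$$
a/2<\beta<a .
$$

The three breathers then have frequencies $(\omega,\omega,-2\omega)$, or their negatives, with $\omega=\sqrt{4\beta^2-a^2}$.

For example, take $a=1$ and $\beta=1/\sqrt2$. The vertices are $i/\sqrt2+\{-1,0,1\}$, and $\lambda=3i/\sqrt2$ at each of them. For generic widths, the weak modulation (4) splits into two breathers moving one way and a third moving the other way. No two of the three can form an SR pair.

***Approximation of weak modulations by SR breathers.*—** Take finitely many branches $z(\omega)\to z(\omega)+\omega$ of simple arrows, each defined on a compact interval of $\omega$. For a bounded measurable amplitude $A$ on these branches, put

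$$
u^{(j)}(t,x)=\sum_{\text{branches}}\int U^{(j)}[A(\omega)]\,d\omega. \tag{7}
$$

This is a localised superposition of growing and decaying MI modes.

**Theorem 3.** *Fix $u$ and $t_0$. For small $\varepsilon>0$, there is an exact solution (2), made of $\lceil\varepsilon^{-2/5}\rceil$ pairs of opposite quasi-ABs, such that*

$$
\sup_{x\in\mathbb R,\ |t|\le t_0}\Big|\frac{\psi^{(j)}}{\psi_0^{(j)}}-1-\varepsilon u^{(j)}\Big|=o(\varepsilon).
$$

*If $u=O(1/|x|)$ uniformly for $|t|\le t_0$, the error is $O\big(\varepsilon^{6/5}\sqrt{\ln(1/\varepsilon)}\big)$.*

Consider the scalar focusing NLSE with $\beta_1=0$. Its arrows are $i\eta-\omega/2\to i\eta+\omega/2$, with $\eta=\sqrt{a^2-\omega^2/4}$, and all are simple for $0<|\omega|<2a$. At $t=0$, the mode (3) is $2\operatorname{Re}(Ae^{i\omega x})/(i\eta+\omega/2)$. The modes at $\pm\omega$ therefore span all complex combinations of $e^{\pm i\omega x}$.

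Consequently, every initial perturbation with an integrable Fourier transform supported in the MI band $[-2a,2a]$ is a uniform limit of profiles (7). By a diagonal argument, its multiples by $\varepsilon$ are approximated by SR solutions with error $o(\varepsilon)$. This proves the conjecture of Ref. [1] in the uniform norm.

The number of pairs grows as $\varepsilon\to0$, and the approximants have long weak tails. Theorem 3 makes no claim about $L^2$ approximation or about long times, where the continuous spectrum matters [12].

***Conclusions.*—** Vector breathers annihilate along cycles of eigenvalues. This rule is necessary, and it is sufficient for simple arrows. It proves the smallness of the SR pairs of Ref. [6], supplies their initial profiles and adds a further branch of pairs. It also yields SR breathers of odd order. Superpositions of SR pairs approximate general weak unstable modulations. Sufficiency for graphs containing non-simple arrows remains open.

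## Supplemental Material

### A. Forms of the solution

The spatial Lax equation is $\Phi_x=i(\lambda\Pi+\mathsf Q)\Phi$. Here $\Pi=\operatorname{diag}(1,0,\dots,0)$, and the nonzero entries of $\mathsf Q$ are $\mathsf Q_{j0}=\psi^{(j)}$ and $\mathsf Q_{0j}=\sigma_j\psi^{(j)*}$. The background eigenfunctions are $e^{i\theta(\chi)}\big(1,\psi_0^{(j)}/(\chi+\beta_j)\big)^T$.

Let $Y_k$ be the combination of these with first component $f_k$. Put $Y=(Y_1,\dots,Y_N)$ and $J=\operatorname{diag}(1,\sigma_1,\dots,\sigma_n)$. The Darboux matrix [9,10] is $1+T_1/\lambda+\dots$, with

$$
T_1=-Y\mathsf m^{-1}Y^\dagger J,\qquad \mathsf m_{kl}=\frac{Y_k^\dagger JY_l}{\lambda_l-\lambda_k^*},\qquad \psi^{(j)}=\psi_0^{(j)}+(T_1)_{j0}.
$$

The identity

$$
1+\sum_j\frac{\sigma_ja_j^2}{(z^*+\beta_j)(w+\beta_j)}=\frac{\lambda(w)-\lambda(z)^*}{w-z^*}
$$

gives $\mathsf m=-iG$. The rank-one determinant formula then gives the first equation in (2), up to a constant phase in each component. The $(0,0)$ entry of the intertwining relation at order $1/\lambda$ reads $\partial_x(T_1)_{00}=iI$. Since $(T_1)_{00}=i\partial_x\ln\det G$, the second equation follows. The cases $\lambda_l=\lambda_k^*$ follow by continuity.

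For $T\subset\{1,\dots,N\}$, let $\chi_k^T=\tilde\chi_k$ if $k\in T$, and $\chi^T_k=\chi_k$ otherwise. With $\Delta$ the Vandermonde determinant, put

$$
w_T=\frac{\Delta(\chi^T)}{\Delta(\chi^\emptyset)}\prod_{k\in T}c_ke_k,\qquad
K_{ST}=\prod_{k,l}\frac1{\chi_l^T-\chi_k^{S*}},\qquad
R_T=\prod_{k\in T}\frac{\chi_k+\beta_j}{\tilde\chi_k+\beta_j}.
$$

Multilinearity and the Cauchy determinant formula turn (2) into

$$
\frac{\psi^{(j)}}{\psi_0^{(j)}}=\frac{\sum_{S,T}w_S^*w_TK_{ST}\,R_T/R_S^*}{\sum_{S,T}w_S^*w_TK_{ST}}. \tag{S1}
$$

Now set $(p_k,q_k)=(\tilde\chi_k,\chi_k)$ and $(p_{N+k},q_{N+k})=(\chi_k^*,\tilde\chi_k^*)$. Label each term of the denominator by $T\cup(N+S)\subset\{1,\dots,2N\}$, and divide by the term with $S=T=\emptyset$. Each term becomes a product of one factor for each index and the factor

$$
\frac{(p_r-p_s)(q_r-q_s)}{(p_r-q_s)(q_r-p_s)}
$$

for each pair of indices. By the Cauchy formula again, this is the expansion of $\det(1+EC)$ in principal minors, where $C_{rs}=1/(p_r-q_s)$ and $E$ is diagonal. Here $E_{N+k}=-E_k^*$, and $E_k=b_ke_k$, with $b_k$ a fixed nonzero multiple of $c_k$.

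In the numerator, $E_r$ is multiplied by $(q_r+\beta_j)/(p_r+\beta_j)$. After a diagonal similarity, this replaces $C_{rs}$ by $C_{rs}-1/(p_r+\beta_j)$. Hence

$$
\frac{\psi^{(j)}}{\psi_0^{(j)}}=1-\sum_{r,s=1}^{2N}\frac{(H^{-1})_{rs}}{p_s+\beta_j},\qquad H=E^{-1}+C. \tag{S2}
$$

Exchanging the indices $k$ and $N+k$ in (S2) proves the equivalence of $(\chi,\tilde\chi)$ and $(\tilde\chi^*,\chi^*)$.

Finally, suppose the velocities are distinct, and let $|t|\to\infty$ with $x-V_kt$ bounded. Every $E_l$ with $l\ne k$ tends to $0$ or $\infty$. The dominant minors contain both $l$ and $N+l$ in the second case, and neither in the first. What remains is the one-breather formula with a rescaled $b_k$ and constant phases.

### B. Proof of Theorem 1

**Lemma 1.** *Let $\mathcal V$ be the solution space of $P(-i\partial_s)f=0$, where all roots of the polynomial $P$ lie in the open upper half-plane. Give it the inner product of $L^2(0,\infty)$. For a basis $f_1,\dots,f_N$ of a subspace $W\subset\mathcal V$, let $\tau(x)$ be the Gram determinant of the functions $f_k(x+\cdot)$. If $(\ln\tau)''\equiv0$, then $W$ is invariant under translations.*

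*Proof.* The invariant $N$-dimensional subspaces are the kernels $W_Q$ of $Q(-i\partial_s)$, where $Q$ is a monic divisor of $P$ of degree $N$.

The pairing between two such subspaces $W_Q$ and $W_{Q'}$ is nondegenerate. Indeed, for $f\in W_Q$, the transform $\int_0^\infty fe^{-i\kappa s}ds$ is a polynomial of degree below $N$ divided by $Q(\kappa)$. If $f\perp W_{Q'}$, this transform vanishes at the $N$ conjugated roots of $Q'$, counted with multiplicity. So $f=0$.

Let $w=f_1\wedge\dots\wedge f_N$, and let $\mathcal L$ generate translations on $\Lambda^N\mathcal V$. Write

$$
e^{\zeta\mathcal L}w=\sum_\kappa e^{i\kappa\zeta}\pi_\kappa(\zeta),
$$

where the $\pi_\kappa$ are nonzero vector polynomials, of degree $p_\kappa$ and with leading coefficient $w_\kappa$. Each $w_\kappa$ is an eigenvector of $\mathcal L$.

Let $\zeta\to\infty$ along a ray on which a single exponent $\kappa$ dominates. Then $w_\kappa$ is a limit of decomposable vectors, so it is decomposable and represents an invariant subspace. Suppose also that a single exponent $\kappa'$ dominates on the conjugate ray. The entire continuation of $\tau$ satisfies

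$$
\tau(\zeta)=\langle e^{\zeta^*\mathcal L}w,e^{\zeta\mathcal L}w\rangle=\zeta^{p_\kappa+p_{\kappa'}}e^{i(\kappa-\kappa'^*)\zeta}\big[\langle w_{\kappa'},w_\kappa\rangle+o(1)\big].
$$

The inner product in brackets is nonzero by the nondegeneracy just shown. By hypothesis, $\tau=\tau(0)e^{-c\zeta}$ with $c$ real. Therefore

$$
p_\kappa=p_{\kappa'}=0,\qquad \operatorname{Re}\kappa=\operatorname{Re}\kappa',\qquad \operatorname{Im}\kappa+\operatorname{Im}\kappa'=c .
$$

On a generic ray close to the positive imaginary axis, $\kappa$ has the smallest real part and $\kappa'$ the largest. So all exponents have the same real part.

We may then use the two real half-axes, on which $\kappa=\kappa'$. They show that the smallest and the largest imaginary parts both equal $c/2$. Thus there is only one exponent, and its polynomial is constant. Hence $w$ is an eigenvector, and $W$ is invariant. ∎

*Proof of part (a).* Label the family by $\varepsilon\to0$, and put $P_\varepsilon(\chi)=\prod_k(\chi-\chi_k)(\chi-\tilde\chi_k)$. Identify its solution space with $\mathbb C^{2N}$ by the Cauchy data at $s=0$. The generator of translations and the inner product then converge to those of the limiting polynomial $P_0$.

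At $t=0$, let $W_\varepsilon(x)$ be the span of the functions $f_k(x+\cdot)$. This is a continuous curve in the compact Grassmannian of $N$-planes. By (2), $I(0,x)$ is the value at $W_\varepsilon(x)$ of the function $W\mapsto(\ln\tau_W)''(0)$. This function is jointly continuous in $W$ and the coefficients of $P_\varepsilon$.

Let $W$ be any limit of points $W_\varepsilon(x_\varepsilon)$. Since $I(0,x_\varepsilon+x)\to0$ for every $x$, we get $(\ln\tau_W)''\equiv0$. By Lemma 1, $W$ is one of the finitely many subspaces $W_Q$ with $Q$ dividing $P_0$.

Choose disjoint closed neighbourhoods of these subspaces. By compactness, for small $\varepsilon$ the whole curve lies in their union. Being connected, it lies in one of them, and so do its two endpoints.

Because $\gamma_k>0$, the endpoints at $x=+\infty$ and $x=-\infty$ are $\operatorname{span}\{e^{i\chi_ks}\}$ and $\operatorname{span}\{e^{i\tilde\chi_ks}\}$. They converge to the subspaces $W_Q$ with $Q=\prod(\chi-z_k)$ and $Q=\prod(\chi-\tilde z_k)$, respectively. These two polynomials must therefore coincide, which means that the graph is balanced. ∎

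*Proof of part (b).* Since the arrows are simple, the implicit function theorem solves $\lambda(\chi_k+\omega_k+2i\varepsilon g_k)=\lambda(\chi_k)$:

$$
\chi_k=z_k+\frac{\varepsilon\xi_k}{\lambda'(z_k)}+O(\varepsilon^2),\quad
\tilde\chi_k=\tilde z_k+\frac{\varepsilon\xi_k}{\lambda'(\tilde z_k)}+O(\varepsilon^2),\quad
\xi_k=\frac{2ig_k}{1/\lambda'(\tilde z_k)-1/\lambda'(z_k)}. \tag{S3}
$$

Outside finitely many hyperplanes, the $\xi_k$ are distinct. Two eigenvalues with the same limit then differ by $\varepsilon$ times a nonzero constant, up to $O(\varepsilon^2)$.

Let $d(v)$ be the number of arrows leaving the vertex $v$. Let $n_T(v)$ be the number of arrows of $T$ entering $v$, minus the number leaving it. Exactly $d(v)+n_T(v)$ entries of $\chi^T$ tend to $v$, and $\sum_vn_T(v)=0$. Counting the small factors in the Vandermonde determinants gives

$$
\frac{\Delta(\chi^T)}{\Delta(\chi^\emptyset)}=\varepsilon^{\sum_v[d(v)n_T(v)+n_T(v)^2/2]}\,\big(D_T+O(\varepsilon)\big),\qquad D_T\neq0 .
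$$

Choose

$$
c_k=\varepsilon^{\,d(z_k)-d(\tilde z_k)}\,e^{-2ig_ky},
$$

with a real $y$ to be fixed below. This cancels the first term in the exponent. The remaining power of $\varepsilon$ is $\frac12\sum_vn_T(v)^2$, which vanishes if $T$ is balanced and is at least $1$ otherwise.

Put $X=\varepsilon x$ and $g_T=\sum_{k\in T}g_k$. Uniformly in $x$ and $|t|\le t_0$,

$$
w_T=\begin{cases}\big(D_T+O(\varepsilon)\big)\,e^{-2g_T(X+iy)},&T\text{ balanced},\\[2pt] O(\varepsilon)\,e^{-2g_TX},&\text{otherwise}.\end{cases}
$$

Here we used that $\sum_{k\in T}\omega_k=0$ and $\sum_{k\in T}(\tilde\chi_k^2-\chi_k^2)=O(\varepsilon)$ for balanced $T$.

Define $F(\zeta)=\sum_{T\text{ balanced}}D_Te^{-2g_T\zeta}$. The empty set and the full set are both balanced, and they dominate as $\operatorname{Re}\zeta\to+\infty$ and $\operatorname{Re}\zeta\to-\infty$, respectively. The entire function $F$ has countably many zeros, so we can choose $y$ with none on the line $\operatorname{Im}\zeta=y$. Then there is $c>0$ such that

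$$
|F(X+iy)|\ge c\,e^{-2g_TX}\quad\text{for all real }X\text{ and all }T .
$$

All $K_{ST}$ and $R_T^{\pm1}$ are bounded. For balanced $S$ and $T$, we have $R_T=1+O(\varepsilon)$ and $K_{ST}=K_0+O(\varepsilon)$, with one constant $K_0\ne0$. Hence the numerator and the denominator of (S1) both equal $K_0|F(X+iy)|^2(1+O(\varepsilon))$, uniformly. ∎

### C. The weak field: Eq. (4) and Theorem 3

Arrange the breathers in cycles of length at least two, and let $k+1$ denote the successor of $k$. Put $\delta_k=\tilde\chi_k-\chi_{k+1}$ and $y_k=-E_k/\delta_k$. For each arc $k,\dots,l$ of length $1,\dots,m$ in a cycle of length $m$, define

$$
A_{kl}=\frac{\delta_l\,y_k\cdots y_l}{1-\prod_{\text{cycle}}y_r}.
$$

**Lemma 2.** *Suppose that $\operatorname{Im}\chi_k\ge\eta_0\ge\varrho>0$ for all $k$, and that $|\tilde\chi_k-\chi_l|\ge\varrho$ whenever $l\ne k+1$. At any point $(t,x)$ where $\mathcal A=\sum|A_{kl}|\le\varrho/4$,*

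$$
\bigg|\frac{\psi^{(j)}}{\psi_0^{(j)}}-1-\sum_{\text{arcs}}\Big[\frac{A_{kl}}{\tilde\chi_l+\beta_j}-\frac{A_{kl}^*}{\chi_k^*+\beta_j}\Big]\bigg|\le\frac{8\mathcal A^2}{\varrho\,\eta_0}.
$$

*The constant does not depend on $N$.*

*Proof.* Let $B_0$ be the $N\times N$ matrix with entries $1/E_k$ at $(k,k)$ and $1/\delta_k$ at $(k,k+1)$. Put $B=\operatorname{diag}(B_0,-B_0^\dagger)$. Every entry of $H-B$ has modulus at most $1/\varrho$.

On each cycle, $B_0=E^{-1}(1-Z)$, where $Z_{k,k+1}=y_k$ and $Z^m=\prod y_r$. Therefore $(B_0^{-1})_{kl}=-A_{kl}$.

Let $\|\cdot\|$ be the sum of the moduli of all entries. Then $\|B^{-1}\|=2\mathcal A$, and $\|X(H-B)X'\|\le\|X\|\|X'\|/\varrho$ for any matrices $X,X'$. The Neumann series gives $\|H^{-1}-B^{-1}\|\le8\mathcal A^2/\varrho$. Substituting into (S2) proves the lemma. ∎

To obtain Eq. (4), use the eigenvalues (S3) and choose the constants so that $y_k=e^{i\phi_k}e_k$. At $t=0$, we have $\prod y_r=-e^{-2\Gamma x}$ and $|A_{kl}|\le|\delta_l|=O(\varepsilon)$. Lemma 2 applies with $\varrho$ independent of $\varepsilon$.

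*Proof of Theorem 3.* We use random sampling, as in Maurey's empirical method [13]. Assume that $\|A\|_1>0$, the other case being trivial. Constants below depend only on the background, the branches, $A$ and $t_0$. Put $M=\lceil\varepsilon^{-2/5}\rceil$ and $\gamma=\varepsilon^2$.

*Step 1: choice of arrows.* Draw $M$ independent arrows with probability density $|A|/\|A\|_1$. Give each the amplitude $\vartheta=\|A\|_1A/|A|$, and let $u_M$ be the average of the $M$ modes $U[\vartheta]$. The mean of $u_M$ is $u$. All these modes are uniformly bounded and uniformly Lipschitz for $|t|\le t_0$.

Take a grid of mesh $\varepsilon$ in the region $|x|\le\varepsilon^{-3}$, $|t|\le t_0$. It has $O(\varepsilon^{-5})$ points. Hoeffding's inequality [14] and a union bound show that, with probability above $3/4$,

$$
|u_M-u|\le C\sqrt{\ln(1/\varepsilon)/M} \tag{S4}
$$

on the grid, and hence throughout the region.

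Along each branch,

$$
\frac{dz}{d\omega}=\frac{\lambda'(\tilde z)}{\lambda'(z)-\lambda'(\tilde z)},\qquad \frac{d\tilde z}{d\omega}=\frac{\lambda'(z)}{\lambda'(z)-\lambda'(\tilde z)},
$$

and both derivatives are nonzero. Since $A$ is bounded, a random endpoint falls within $2\varrho$ of any given point with probability $O(\varrho)$. Take $\varrho=cM^{-2}$ with $c$ small. With probability above $3/4$, all $2M$ endpoints are then at least $2\varrho$ apart. Fix a sample with both properties.

*Step 2: choice of breathers.* For each sampled arrow, take a breather (index 1) and its opposite (index 2), both with $\gamma_k=\gamma$. By (S3), the eigenvalues move by $O(\gamma)\ll\varrho$, and $|\delta_1|$ and $|\delta_2|$ are comparable to $\gamma$. Choose

$$
y_1=b\,e_1,\qquad y_2=-e_2/b,\qquad b=\frac{2\varepsilon\vartheta}{M\delta_1}.
$$

Then $1-y_1y_2=(1+e^{-4\gamma x})(1+O(\gamma))$. Uniformly in $x$ and $|t|\le t_0$,

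$$
A_{11}=\frac{\varepsilon\vartheta}{M}\,e^{i\theta(\tilde z)-i\theta(z)}\operatorname{sech}(2\gamma x)\,(1+O(\gamma)),
$$

$$
A_{22}=O(M\gamma^2/\varepsilon),\qquad A_{12},A_{21}=O(\gamma).
$$

*Step 3: the error.* Summing over the pairs gives $\mathcal A=O(\varepsilon)\ll\varrho$. Lemma 2 yields

$$
\frac{\psi^{(j)}}{\psi_0^{(j)}}-1=\varepsilon\operatorname{sech}(2\gamma x)\,u_M^{(j)}+O\big(\varepsilon^2M^2+M\gamma+M^2\gamma^2/\varepsilon\big).
$$

The remainder is $O(\varepsilon^{6/5})$. By (S4), replacing $u_M$ by $u$ costs $O\big(\varepsilon^{6/5}\sqrt{\ln(1/\varepsilon)}\big)$, since the factor $\operatorname{sech}2\gamma x$ is exponentially small for $|x|>\varepsilon^{-3}$.

Finally, $u\to0$ as $|x|\to\infty$, uniformly for $|t|\le t_0$, by the Riemann–Lebesgue lemma. Hence $(1-\operatorname{sech}2\gamma x)\,u\to0$ uniformly. If $u=O(1/|x|)$, this term is $O(\gamma)$. ∎

### D. Exceptional arrows and the length of cycles

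The function $\lambda'$ has finitely many zeros, and each is an endpoint of finitely many arrows. Suppose that $\lambda(z)=\lambda(\tilde z)$ and $\lambda'(z)=\lambda'(\tilde z)$ had infinitely many solutions with $z\ne\tilde z$. They would contain an algebraic curve on which $\tilde z-z$ is a nonzero constant. Then $\lambda$ would be periodic, which is impossible.

*Proof of the Proposition.* For nonreal $\lambda_0$, no root of $\lambda(\chi)=\lambda_0$ is real. For large $|\lambda_0|$, the roots are approximately $\lambda_0$ and $-\beta_j-\sigma_ja_j^2/\lambda_0$. Hence $n_++1$ roots lie in the same half-plane as $\lambda_0$, and $n_-$ lie in the other. This gives the bound, and real $\lambda_0$ is covered by continuity.

For sharpness, put $z_v=v+i\eta$ and $P_m(\chi)=\prod_{v=1}^m(\chi-z_v)$. Along the real axis, $\arg P_m$ increases strictly from $-m\pi$ to $0$. So the real polynomials $\operatorname{Im}P_m$ and $\operatorname{Re}P_m$ have $m-1$ and $m$ simple real zeros, respectively.

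Take $P=P_{n+1}$ for the focusing case, and $P=(\chi+iL)P_n$ with $L$ large for the defocusing case. In both cases, $\operatorname{Im}P$ has degree $n$ and $n$ simple real zeros, which we call $-\beta_j$. Partial fractions give

$$
\frac{P(\chi)}{\prod_j(\chi+\beta_j)}=\chi-\lambda_0-\sum_j\frac{s_j}{\chi+\beta_j},
$$

with real $s_j\neq0$. This defines a background with $\sigma_ja_j^2=s_j$.

Here $\operatorname{Im}\lambda_0$ is the sum of the imaginary parts of the roots of $P$. The root count above therefore shows that all $s_j$ are positive in the first case and negative in the second.

It remains to check that the arrows are simple. The product $\prod_j(\chi+\beta_j)$ is proportional to $P(\chi)-P(\chi^*)^*$. So $\lambda'(z_v)$ is a common nonzero multiple of

$$
\prod_{v'\ne v}\frac{v-v'}{v-v'+2i\eta}=1-2i\eta\sum_{v'\ne v}\frac1{v-v'}+O(\eta^2).
$$

In the defocusing case there is an extra factor $(z_v+iL)/(z_v-iL)$, which tends to $-1$ as $L\to\infty$. The sum on the right increases strictly with $v$. For small $\eta$, and then large $L$, the values $\lambda'(z_v)$ are thus nonzero and distinct. ∎
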